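\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
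\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[All twists of equivariant $K$-theory]{A noncommutative model for all twists of equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group. We show that every twist of genuine $G$-equivariant $K$-theory over a $G$-CW-complex, i.e.\ every map to the Picard $G$-space of $KU_G$, is represented by an equivariant bundle of Kirchberg algebras, which is unique up to isomorphism within an explicit class of bundles. The same holds for all parametrized $KU_G$-modules with countable homotopy groups. Over finite complexes we identify twisted $K$-theory and $K$-homology with equivariant Kasparov groups of the section algebra. The results hold with coefficients in a self-absorbing algebra, which need not satisfy the UCT.
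\end{abstract}

\maketitle

\section{Introduction}
Twisted $K$-theory began as the $K$-theory of algebra bundles. Donovan and Karoubi \cite{DK} used matrix algebras as fibers, while Rosenberg \cite{Ro} and Atiyah and Segal \cite{AS} used the compact operators. In homotopy theory a twist is any family of invertible $KU$-modules \cite{ABGHR,MS}, and there are more of these than there are bundles of compact operators.

Building on joint work with Dadarlat \cite{DP1,DP2}, Pennig showed in \cite{Pe} that bundles $\cA\to X$ with fiber $D\otimes\K$, where $D$ is strongly self-absorbing, provide a model for the higher twists. The $K$-theory of the section algebra $C(X,\cA)$ is the twisted cohomology of $X$. If $D$ satisfies the UCT, then $KK_*(C(X,\cA),D)$ is the homotopy of the Thom spectrum of the inverse twist. For $D=\mathcal O_\infty$ all classes in $[X,BGL_1(KU)]$ occur. Hebestreit and Sagave \cite{HS} later made the comparison of the cohomology theories multiplicative.

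The theorem of Freed, Hopkins and Teleman \cite{FHT} makes an equivariant version of this model desirable, and several parts of one are known. Evans and Pennig constructed equivariant higher twists over $SU(n)$ \cite{EP1} and studied bundles of UHF-algebras with circle actions \cite{EP2}. The closest results to ours are the following two. Bianchi and Pennig \cite{BP} treat finite cyclic groups and $D=\End(W)^{\otimes\infty}$ for a projectively faithful representation $W$. They classify equivariant $D\otimes\K$-bundles by the positive units of the corresponding localization of equivariant $K$-theory. Kamikawa \cite{Ka} allows all compact groups and a large class of strongly self-absorbing actions. He classifies bundles with a fixed fiber by a cohomology theory, provided that the group acts trivially on the base.

In this paper we treat all compact Lie groups $G$, all $G$-CW-complexes $X$ and all twists. Let $D$ be a coefficient algebra in the sense of Def.~\ref{def:coeff}. The main example is $D=\C$, and the algebras $D$ of \cite{Pe,BP} are examples as well. We attach to $D$ a commutative ring $R=KU^D$ in genuine $G$-spectra, which is $KU_G$ for $D=\C$. Our main result, Thm.~\ref{thm:main}, contains an isomorphism of groups
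\[
 \{\text{Kirchberg bundles over $X$ with invertible fibers}\}/\!\cong\ \ \longrightarrow\ [X,\Pic(R)]^G .
\]
If $X$ is finite, $r\colon X\to *$ is the projection and $\cA$ corresponds to the twist $E$, then
\[
 K^G_*(C(X,\cA))\cong\pi^G_*(r_*E)\quad\text{and}\quad
 KK^G_*(C(X,\cA),D)\cong\pi_*^G(r_!E^{-1}) .
\]
It is necessary to use the Picard space here: the $G$-space $BGL_1(KU_G)$ misses even some of the twists of Atiyah and Segal (Rem.~\ref{rem:AS}). The classification extends from twists to all parametrized $R$-modules with countable homotopy groups, and it also identifies the spaces of isomorphisms on both sides.

In Section 2 we associate a parametrized genuine $G$-spectrum to an equivariant bundle of $C^*$-algebras and compare the two notions of twisted $K$-theory. We use Joachim's orthogonal spectrum \cite{Jo} in each fiber, as Pennig does. The work lies in making this construction multiplicative and coherent over the orbit category, which is a topological category when $G$ has positive dimension.

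Section 3 deals with $K$-homology. We identify the countable $R$-modules with a subcategory of $KK^G$. For finite groups and $D=\C$ a theorem of this type is due to Bunke and D\"unzinger \cite{BD}, and the idea appears earlier in \cite{DEKM}. The comparison with Thom spectra then follows from duality. This replaces the bordism argument of \cite{Pe} and removes the UCT hypothesis. For trivial $G$ the statement is close to Bunke's description of $E$-theory over a space \cite{Bu}.

The classification is proved in Section 4. Its analytic input concerns a single fiber, and we quote it. It consists of the dynamical Kirchberg--Phillips theorem of Gabe and Szab\'o \cite{GS} and of the equivariant form, from the preprint \cite{Ka}, of Dadarlat's computation of the homotopy of automorphism groups \cite{Da}. In the last section we list the twists with trivial fibers on odd representation spheres and on $SU(2)$, and compute their $K$-groups.

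We do not consider multiplicative norm maps. Nor do we classify stably finite bundles, such as those of \cite{BP}, up to isomorphism, although Sections 2 and 3 apply to them.

\section{Equivariant twisted $K$-theory}
Throughout, $G$ is a compact Lie group and subgroups are closed. Spaces are compactly generated and weak Hausdorff. A \emph{$G$-algebra} is a separable $C^*$-algebra with a continuous action. Tensor products are minimal, and graded where this applies. We put $\K_G=\K(L^2(G)\otimes\ell^2)$ and write $\widehat\K_G$ for the graded version, with a copy of this Hilbert space in each degree. We regard $KK^G$ as a triangulated category with countable direct sums \cite{MN}, and set $KK_n^G(A,B)=KK^G(A,C_0(\R^n)\otimes B)$. For a pointed compact space $Y$, the algebra $\widetilde C(Y)$ consists of the functions vanishing at the basepoint.

The $\infty$-category $\Sp^G$ of genuine $G$-spectra is obtained from orthogonal spectra with $G$-action by inverting the $\underline\pi_*$-isomorphisms. We use the following standard facts \cite{MM}, \cite[Ch.~3]{Sch}. The orbits are compact generators, and the compact objects are the dualizable ones. Restriction, induction and coinduction preserve $\underline\pi_*$-isomorphisms, and so does $\map_*(Y,-)$ for a finite pointed $G$-CW-complex $Y$. Restriction preserves cofibrant objects. Pushouts along $h$-cofibrations and pullbacks along level fibrations are homotopy pushouts and pullbacks. Finally, compact smooth $G$-manifolds are finite $G$-CW-complexes \cite{Il}.

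\subsection{Coefficient algebras and the spectra $KU^A$}
\begin{definition}\label{def:coeff}
A \emph{coefficient algebra} is a unital, simple, nuclear $G$-algebra $D$ such that $D\to D\otimes D$, $d\mapsto d\otimes1$, is a $KK^G$-equivalence.
\end{definition}

The last condition holds if this map is asymptotically unitarily equivalent to an equivariant isomorphism through invariant unitaries. Examples are therefore $\C$, every strongly self-absorbing $C^*$-algebra with the trivial action \cite[Def.~2.1]{Pe}, and $\End(W)^{\otimes\infty}$ for a finite-dimensional unitary representation $W\neq0$ \cite[Lem.~4.10]{EP1}. We fix a coefficient algebra $D$ from now on.

Let $\Shat$ be $C_0(\R)$ with the grading by parity, and let $\Delta\colon\Shat\to\Shat\otimes\Shat$ be its comultiplication. For a $C^*$-algebra $A$ and an inner product space $V$ put
\[
 KU^A(V)=\hom_{\rm gr}\bigl(\Shat,\,A\otimes\C\ell(V)\otimes\K(L^2(V))\bigr)
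\]
as in \cite{Jo} and \cite[Def.~2.10]{Pe}. There are products $\varphi\wedge\psi\mapsto(\varphi\otimes\psi)\circ\Delta$ and units $\eta_V\colon S^V\to KU^\C(V)$, where $\eta_V(v)(f)=f(v)\otimes p_V$ and $p_V$ projects onto the Gaussian. With these, $A\mapsto KU^A$ is a continuous lax symmetric monoidal functor to orthogonal spectra. In particular it takes $G$-algebras to orthogonal $G$-spectra. The ring $KU=KU^\C$ is Joachim's model of $KU_G$.

By inspection $KU^{\widetilde C(Y)\otimes A}=\map_*(Y,KU^A)$, and the mapping cone of a homomorphism is sent to the levelwise homotopy fiber. The next lemma is well known for $A=\C$, and the proof in general is the same.

\begin{lemma}\label{lem:htpy}
For a $G$-algebra $A$ and $H\le G$ there are natural isomorphisms $\pi_n^H(KU^A)\cong K_n^H(A)$. For $A=\C$ the unit corresponds to $1$.
\end{lemma}

\begin{proof}
The multiplier $t\mapsto t$ defines a class $\xi\in KK(\C,\Shat)$ with $\Delta_*\xi=\xi\otimes\xi$. For a graded $H$-algebra $B$ consider the map
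\[
 \pi_0\bigl(\hom_{\rm gr}(\Shat,B)^H\bigr)\to KK^H(\C,B),\qquad \varphi\mapsto\varphi_*\xi .
\]
It is bijective if $B$ has the form $B'\otimes\widehat\K_H$. This is \cite[Thm.~4.7]{Tr}, applied to $B^H$ and combined with the Green--Julg theorem.

The group $\pi_0^H(KU^A)$ is the colimit of the left hand sides for the algebras $B_V=A\otimes C_0(V,\C\ell(V))\otimes\K(L^2(V))$, where $V$ runs through the representations of $H$. Those $V$ which contain a free orbit and a nonzero fixed vector are cofinal. For them $\K(L^2(V))\cong\K_H$, and $\C\ell(V)$ contains an invariant odd self-adjoint unitary. Hence $\C\ell(V)\otimes\K_H\cong\C\ell(V)\otimes\widehat\K_H$, and the above map is bijective for $B_V$.

On the right hand sides the transition map from $V$ to $V\oplus V'$ is the product with the Bott class $(\eta_{V'})_*\xi$, which is invertible in $KK^H$ by Kasparov's periodicity theorem. So the colimit is $KK^H(\C,A)$. For $n\neq0$ insert a factor $C_0(\R^n)$ or $\C\ell(\R^{-n})$.
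\end{proof}

\subsection{Equivariant bundles}
We use the local triviality condition of \cite[Sec.~6]{AS}. To treat algebras and spectra together, let $\cV$ be any topologically enriched category.

\begin{definition}
A \emph{$G$-bundle} $E$ over a $G$-space $X$ with fibers in $\cV$ consists of objects $E_x$ for $x\in X$, morphisms $g\colon E_x\to E_{gx}$ satisfying the axioms of an action, and a maximal atlas. A chart is an open set $U\subset X$ together with an object $F$ and isomorphisms $\tau_y\colon F\to E_y$ for $y\in U$. We require:
\begin{enumerate}[(i)]
\item For any two charts, $(g,y)\mapsto(\tau'_{gy})^{-1}g\,\tau_y$ is continuous where it is defined.
\item Each $x$ lies in a chart for which $U$ is $G_x$-invariant and $\tau_{hy}^{-1}h\,\tau_y$ is independent of $y\in U$ for every $h\in G_x$.
\end{enumerate}
A morphism is an equivariant family $E_x\to E'_x$ that is continuous in charts.
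\end{definition}

Bundles can be pulled back along $G$-maps and glued along invariant open sets. Continuous functors, such as tensor products or $A\mapsto KU^A$, can be applied fiberwise. Let $\cT$ be the ordinary category of the $G$-spaces $G/H\times P$, where $P$ is a nonempty compact convex polytope, and of all $G$-maps between them.

\begin{lemma}\label{lem:cells}
The category of $G$-bundles over $G/H\times P$ is equivalent to the category whose objects are the objects of $\cV$ with a continuous $H$-action and whose morphisms $F\to F'$ are the continuous maps $P\to\cV(F,F')^H$.
\end{lemma}

\begin{proof}
An $H$-object $F$ gives a bundle $G\times_HF$ over $G/H$, with charts defined by local sections of $G\to G/H$. The exponential map on an invariant complement of the Lie algebra of $H$ gives a local section that is equivariant for conjugation by $H$. This verifies (ii). Pull the bundle back to $G/H\times P$. Morphisms between such bundles correspond to their restrictions to $\{eH\}\times P$, so they are as stated.

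By (ii), the restriction of an arbitrary bundle to $\{eH\}\times P$ is a fiber bundle whose structure group consists of the $H$-equivariant automorphisms of one fiber. It is trivial because $P$ is compact and contractible. The action of $G$ extends a trivialization to $G/H\times P$.
\end{proof}

\subsection{Parametrized stable homotopy theory}
The category $\cT$ has discrete morphism sets, but it retains the topology of the orbit category. We show this by the argument with the singular functor from \cite{MV}.

\begin{lemma}\label{lem:descent}
Let $F$ be a functor from $\cT^{\rm op}$ to a complete $\infty$-category which inverts all projections $T\times P\to T$. Extend it to $G$-spaces by $F(X)=\lim_{T\to X}F(T)$. Then $F$ inverts weak $G$-equivalences and takes homotopy colimits to limits.
\end{lemma}

\begin{proof}
The same formula extends $F$ to presheaves of spaces $Y$ on $\cT$, and this extension takes colimits to limits. Writing $Y$ as a colimit of representables, we see that $F$ inverts $Y\times\Delta^1\to Y$. So it inverts homotopy equivalences of presheaves, such as $Y\to Y(-\times\Delta^k)$. It therefore inverts $Y\to\Sing Y=\colim_{[k]}Y(-\times\Delta^k)$. The functor $\Sing$ preserves colimits. If $Y$ is represented by a $G$-space $X$, then $(\Sing Y)(G/H\times P)$ is the weak homotopy type of $X^H$. The lemma follows, since weak equivalences and homotopy colimits of $G$-spaces are detected on fixed points.
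\end{proof}

Let $\cE(X)$ be the symmetric monoidal category of $G$-bundles of orthogonal spectra over $X$. A morphism is a \emph{weak equivalence} if at each $x$ it is a $\underline\pi_*$-isomorphism of $G_x$-spectra. Pullbacks preserve weak equivalences.

\begin{lemma}\label{lem:loc}
For $T\in\cT$ there is a lax symmetric monoidal functor $\gamma\colon\cE(T)\to\Sp^G(T)$ to a symmetric monoidal $\infty$-category, which is universal among such functors that invert the weak equivalences. It is natural in $T$. The fiber at any $x\in T$ gives an equivalence $\Sp^G(T)\simeq\Sp^{G_x}$, under which pullback along $f\colon T\to T'$ becomes restriction from $G_{f(x)}$ to $G_x$.
\end{lemma}

\begin{proof}
We may write $T=G/H\times P$ with $x=(eH,0)$. The localization of a symmetric monoidal model category has the stated universal property by \cite[Thm.~A.7]{NS}. If $P$ is a point, we apply this to orthogonal $H$-spectra.

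In general let $i\colon G/H\to T$ be the inclusion at $0$ and $q\colon T\to G/H$ the projection, so that $i^*q^*=\id$. In terms of Lem.~\ref{lem:cells} define an endofunctor $\Phi$ of $\cE(T)$ by
\[
 \Phi(F)=\map_*([0,1]_+,F),\qquad \Phi(f)_t(\omega)(s)=f_{st}(\omega(s))
\]
for $t\in P$ and $s\in[0,1]$. The pointwise smash product of paths makes $\Phi$ lax symmetric monoidal. Evaluation at $0$ and $1$ gives monoidal natural weak equivalences $q^*i^*\leftarrow\Phi\to\id$. Hence composition with $i^*$ and with $q^*$ are inverse equivalences between the categories of lax symmetric monoidal functors that invert weak equivalences. So $\cE(T)\to\cE(G/H)\to\Sp^H$ is universal. Naturality follows from the universal property. The last statement holds for bundles, and hence for the localizations.
\end{proof}

The restriction functors are symmetric monoidal and preserve limits and colimits. Therefore
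\[
 \Sp^G(X)=\lim_{T\to X}\Sp^G(T)
\]
is a stable presentably symmetric monoidal $\infty$-category, and each pullback functor $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$. This is the description of parametrized genuine $G$-spectra as coherent families over the orbits mapping to $X$; compare \cite{Cn,MS}. For trivial $G$, Lem.~\ref{lem:descent} identifies it with the category of local systems used in \cite{ABGHR}. Equivalences and invertible objects are detected on the fibers $E_x\in\Sp^{G_x}$. Passing to the limit, we get a lax symmetric monoidal functor $\gamma\colon\cE(X)\to\Sp^G(X)$, natural in $X$.

Let $Z$ be a compact $H$-space, let $p\colon G\times_HZ\to G/H$ be the projection and let $E\in\cE(G\times_HZ)$. The sections of $E$ over $Z$ form an orthogonal $H$-spectrum $\Gamma(Z,E)$. Collapsing the zero section of $E|_Z$ in each level gives another one, the \emph{Thom spectrum} $M(Z,E)$. Evaluation and the inclusions of the fibers are bundle morphisms $p^*\Gamma(Z,E)\to E\to p^*M(Z,E)$. Applying $\gamma$ and taking adjoints, we obtain maps in $\Sp^H$
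\begin{equation}\label{eq:sections}
 \Gamma(Z,E)\to p_*\gamma E,\qquad p_!\gamma E\to M(Z,E).
\end{equation}
They are natural with respect to $H$-maps $Z'\to Z$.

\begin{lemma}\label{lem:sections}
If $Z$ is a finite $H$-CW-complex, both maps in \eqref{eq:sections} are equivalences.
\end{lemma}

\begin{proof}
For $Z=H/L$ the functors $\Gamma$ and $M$ are coinduction and induction. They preserve weak equivalences, so their adjunctions with restriction descend to the localizations. This is the claim for orbits. By Lem.~\ref{lem:cells} and homotopy invariance it also holds for $H/L\times D^n$.

Now let $Z$ arise from $Z'$ by attaching $H/L\times D^n$. By Lem.~\ref{lem:descent} the attaching square gives pullback squares of the spaces $\Map(p^*N,\gamma E)$ and $\Map(\gamma E,p^*N)$ for all $N\in\Sp^H$. So it gives a pullback square of the spectra $p_*\gamma E$ and a pushout square of the spectra $p_!\gamma E$. Over the cell, $E$ is constant in the direction of $D^n$, say with fiber $F$. Hence $\Gamma$ gives a pullback along the level fibration
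\[
 \map_*^L((H\times D^n)_+,F)\to\map_*^L((H\times S^{n-1})_+,F),
\]
and $M$ gives a pushout along the $h$-cofibration $(H\times S^{n-1})_+\wedge_LF\to(H\times D^n)_+\wedge_LF$. Induction on the dimension and the number of cells finishes the proof.
\end{proof}

\subsection{Bundles of $KU^D$-module spectra}
Pennig notes in \cite{Pe} that there is no evident orthogonal ring spectrum attached to $D$. We obtain the ring structure from idempotence instead.

Let $\mathcal L(X)$ be the $\infty$-categorical localization of the category of $G$-bundles of separable $C^*$-algebras over $X$ at the morphisms which are $KK^{G_x}$-equivalences at every $x$. Tensor products and pullbacks preserve these morphisms. So $\mathcal L(X)$ is symmetric monoidal and natural in $X$, and lax symmetric monoidal functors that invert these morphisms descend to it \cite[Prop.~A.5]{NS}. By Lem.~\ref{lem:htpy} this applies to $\cA\mapsto\gamma KU^{\cA}$.

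The unit $\C\to D$ becomes an equivalence in $\mathcal L(*)$ after tensoring with $D$. By \cite[Prop.~4.8.2.9]{Lu} it is therefore the unit of a unique commutative algebra structure on $D$. It follows that
\[
 R=KU^D
\]
is a commutative algebra in $\Sp^G$. Moreover, $\cA\mapsto\gamma KU^{\cA\otimes D}$ is lax symmetric monoidal, naturally in $X$, and it sends the unit to $r^*R$, where $r\colon X\to*$. Let $\Mod_R(X)$ be the $\infty$-category of $r^*R$-modules in $\Sp^G(X)$. We obtain a natural lax symmetric monoidal functor
\[
 \cA\longmapsto\sK(\cA)=\gamma KU^{\cA\otimes D}\in\Mod_R(X).
\]
Note that $\Mod_R(X)=\lim_{T\to X}\Mod_R(T)$, so Lem.~\ref{lem:descent} applies to it. For $X=G/H$ we get a functor $\sK$ from $H$-algebras to the category $\Mod_R^H$ of $R$-modules in $\Sp^H$.

\begin{definition}
A \emph{twist} over $X$ is an invertible object $E\in\Mod_R(X)$. Its \emph{twisted $K$-theory} is $\pi^G_*(r_*E)$ and its \emph{twisted $K$-homology} is $\pi^G_*(r_!E)$.
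\end{definition}

By Lem.~\ref{lem:descent} and Elmendorf's theorem the space of twists is $\Map^G(X,\Pic(R))$ for a $G$-space $\Pic(R)$, whose $H$-fixed points form the Picard space of $\Mod^H_R$. The twists with $E_x\simeq R$ for all $x$ are classified by a $G$-space $BGL_1(R)$, which consists of the unit component of each fixed point space. Lem.~\ref{lem:sections} and passage to limits give $r_*r^*R\simeq F(X_+,R)$. Hence $\Omega BGL_1(R)$ is the $G$-space of units $GL_1(R)$.

\begin{theorem}\label{thm:K}
Let $Z$ be a finite $H$-CW-complex and let $\cA$ be a $G$-bundle of separable $C^*$-algebras over $G\times_HZ$. Then the adjoint of $\sK(\ev)$ is an equivalence $\sK(C(Z,\cA))\to p_*\sK(\cA)$ in $\Mod^H_R$. In particular, for a bundle over a finite $G$-CW-complex $X$ there is a natural isomorphism
\[
 K_n^G(C(X,\cA)\otimes D)\cong\pi_n^G(r_*\sK(\cA)).
\]
\end{theorem}

\begin{proof}
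A section of $KU^{\cA\otimes D}(V)$ is the same as a graded homomorphism from $\Shat$ to $C(Z,\cA)\otimes D\otimes\C\ell(V)\otimes\K(L^2(V))$, as in \cite[Thm.~2.7]{Pe}. Thus $\Gamma(Z,KU^{\cA\otimes D})=KU^{C(Z,\cA)\otimes D}$. Since $p^*$ commutes with forming free modules, $p_*$ commutes with forgetting the module structure. Now apply Lem.~\ref{lem:sections} and Lem.~\ref{lem:htpy}.
\end{proof}

\section{Equivariant twisted $K$-homology}

\subsection{Cellular algebras}
By Thomsen's theorem \cite{Th}, a homotopy invariant, stable, split exact functor from $H$-algebras to an additive category factors uniquely through $KK^H$. Applying this to arrow categories, we see that natural transformations between such functors are natural on $KK^H$. By Lem.~\ref{lem:htpy} we therefore obtain a lax symmetric monoidal functor
\[
 \sK\colon KK^H\to{\rm Ho}(\Mod_R^H).
\]
It preserves countable direct sums, because $K$-theory does, and it takes mapping cone sequences to fiber sequences. It inverts $A\to A\otimes D$ for every $A$.

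\begin{definition}
An $H$-algebra is \emph{$D$-cellular} if it lies in the smallest triangulated subcategory of $KK^H$ that is closed under isomorphisms and countable direct sums and contains $C(H/L)\otimes D$ for all $L\le H$. A module $N\in\Mod_R^H$ is \emph{countable} if all groups $\pi_n^L(N)$ are countable.
\end{definition}

The class of $D$-cellular algebras is preserved by restriction, induction and tensor products. It suffices to check this on generators. There it follows from $\Ind_H^G(C(H/L)\otimes D)\cong C(G/L)\otimes D$ and the fact that compact smooth manifolds are finite equivariant CW-complexes. In the same way, $B\to B\otimes D$ is a $KK^H$-equivalence for every $D$-cellular $B$.

\begin{theorem}\label{thm:cell}
Let $H\le G$.
\begin{enumerate}[(a)]
\item If $A$ is $D$-cellular, then $\sK(A)\otimes_R\sK(B)\to\sK(A\otimes B)$ is an equivalence for every $H$-algebra $B$.
\item If $A$ and $B$ are $D$-cellular, then $KK^H(A,B)\to[\sK(A),\sK(B)]$ is bijective.
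\item A module is countable if and only if it is equivalent to $\sK(A)$ for a nuclear $D$-cellular $H$-algebra $A$. All compact modules are countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=\widetilde C(Y)$ for a finite pointed $H$-CW-complex $Y$. The product $KU^Q\otimes_{KU}KU^{B'}\to KU^{Q\otimes B'}$ is the canonical map
\[
 F(Y,KU)\otimes_{KU}KU^{B'}\to F(Y,KU^{B'}),
\]
which is an equivalence because $Y$ is dualizable. Taking $B'=D$ and then $B'=B\otimes D$, we find that
\begin{equation}\label{eq:kunneth}
 \sK(Q)\otimes_R\sK(B)\to\sK(Q\otimes B)
\end{equation}
is an equivalence. The same then holds for $Q\otimes D$ in place of $Q$. Both sides are exact in the first variable and preserve countable sums. This proves (a).

For (b) fix a $D$-cellular algebra $B$, and first take $A=\C$. By Lem.~\ref{lem:htpy} and the Yoneda lemma the map in question is the map $K^H_0(B)\to K_0^H(B\otimes D)$ induced by the unit of $D$, which is bijective.

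Next take $A=C(H/L)$. By Kasparov's Poincar\'e duality \cite[Sec.~4]{Kas} this algebra is dualizable in $KK^H$, with dual $A^\vee=C_0(T(H/L))$. Both $A$ and $A^\vee$ have the form $\widetilde C(Y)$. By \eqref{eq:kunneth}, $\sK$ takes the unit and counit of this duality to a duality between $\sK(A)$ and $\sK(A^\vee)$. So the map for $(A,B)$ is identified with the map for $(\C,A^\vee\otimes B)$, and it is bijective.

Since $D$ is idempotent, $-\otimes D$ is a localization functor on $KK^H$ \cite[Prop.~4.8.2.7]{Lu}, and $B$ is local. Hence $KK^H(A\otimes D,B)\to KK^H(A,B)$ is bijective (compare \cite{DW}). As $\sK$ inverts $A\to A\otimes D$, we have proved (b) for the generators $C(H/L)\otimes D$ and all $D$-cellular $B$. The five lemma and compatibility with sums give the general case.

By (b), the modules $\sK(A)$ with $A$ $D$-cellular form, up to equivalence, a triangulated subcategory $\mathcal I$. It is closed under countable sums, and hence under retracts. Its objects are countable, because the algebras are separable. It contains the duals $F(H/L_+,R)$ of the compact generators. Since duality is an anti-equivalence of the compact modules, $\mathcal I$ contains all compact modules.

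Let $N$ be countable, and recall that $H$ has countably many conjugacy classes of subgroups. So there is a countable sum $N_0$ of shifted generators with a map to $N$ that is onto on all $\pi_*^L$. Given $N_k\to N$ with $N_k\in\mathcal I$, the kernels on the groups $\pi_*^L$ are countable. We kill them by attaching countably many cells and get $N_{k+1}\in\mathcal I$ with a map to $N$. The telescope of the $N_k$ lies in $\mathcal I$ and is equivalent to $N$.

It remains to see that each $D$-cellular algebra is $KK^H$-equivalent to a nuclear one. This holds for the generators and passes to sums and suspensions. It passes to cones as well: up to suspension and stabilization, a $KK^H$-class is represented by an equivariantly semisplit extension, and extensions of nuclear algebras are nuclear.
\end{proof}

\subsection{Comparison of topological and analytic twisted $K$-homology}
We call a bundle $\cA$ \emph{$D$-cellular} if each $\cA_x$ is a $D$-cellular $G_x$-algebra. For such a bundle, $\sK(\cA)\otimes\sK(\cB)\to\sK(\cA\otimes\cB)$ is an equivalence by Thm.~\ref{thm:cell}\,(a).

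\begin{theorem}\label{thm:homology}
Let $X$ be a finite $G$-CW-complex and let $\cA$ be a $D$-cellular bundle over $X$ such that $E=\sK(\cA)$ is invertible. Then there is an isomorphism
\[
 KK_n^G(C(X,\cA),D)\cong\pi_n^G(r_!E^{-1}),
\]
natural for $G$-maps covered by isomorphisms of bundles. If $\cA^-$ is a $D$-cellular bundle, then an equivalence $\sK(\cA\otimes\cA^-)\simeq r^*R$ identifies this group with $\pi^G_n$ of the Thom spectrum $M(X,KU^{\cA^-})$.
\end{theorem}

\begin{proof}
We first show that $C(X,\cA)$ is $D$-cellular. If $X$ arises from $X'$ by attaching $G/H\times D^k$, then Lem.~\ref{lem:cells} gives an extension
\[
 0\to\Ind_H^G(C_0(\R^k)\otimes\cA_x)\to C(X,\cA)\to C(X',\cA)\to0 ,
\]
where $x$ is the center of the cell. Extending a function $f$ on $S^{k-1}$ to $v\mapsto|v|f(v/|v|)$ gives an equivariant completely positive contractive section. So the extension yields a triangle, and the claim follows by induction.

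Write $N^\vee$ for the $R$-linear dual of $N$. By Thm.~\ref{thm:cell}\,(b) and Thm.~\ref{thm:K} we have
\begin{equation}\label{eq:dual}
 KK^G_n(C(X,\cA),D)\cong\pi_n^G\bigl((r_*E)^\vee\bigr).
\end{equation}
The canonical map $r_!(F\otimes r^*N)\to r_!F\otimes N$ is an equivalence for dualizable $N$ by adjunction. It is then one for all $N$, since both sides preserve colimits. This holds for $R$-modules as well as for spectra. For $F=E^{-1}$ it gives
\[
 \Map(N,(r_!F)^\vee)\simeq\Map(F\otimes r^*N,r^*R)\simeq\Map(N,r_*E),
\]
so $(r_!F)^\vee\simeq r_*E$.

Since $X$ is finite, Lem.~\ref{lem:descent} shows that $N\mapsto\Map(F,r^*N)$ is built by finitely many pullbacks from the functors $N\mapsto\Map(F_x,{\rm res}^G_{G_x}N)$. Each $F_x$ is invertible and hence compact, so these functors preserve filtered colimits. Thus $r_!F$ is compact, hence dualizable, and $r_!F\simeq(r_*E)^\vee$. With \eqref{eq:dual} this proves the first statement. All maps used are natural.

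The projection formula for spectra with $N=R$ shows that $r_!$ commutes with forgetting the module structure on free modules. Passing to colimits, it does so on all modules. Finally, $E^{-1}\simeq\sK(\cA^-)$ has the underlying parametrized spectrum $\gamma KU^{\cA^-\otimes D}\simeq\gamma KU^{\cA^-}$. Lem.~\ref{lem:sections} gives the second statement.
\end{proof}

\begin{remark}
Let $G$ be trivial and let $D$ be any strongly self-absorbing algebra. Then $D\otimes\K$ is $D$-cellular, so Thm.~\ref{thm:homology} applies to any pair of mutually inverse $D\otimes\K$-bundles. By \cite[Thm.~2.14\,(b)]{Pe} and induction over cells, $M(X,KU^{\cA^-})$ has the same homotopy groups as the Thom spectrum of \cite[Def.~3.1]{Pe}. Hence the analytic and topological groups compared in \cite[Thm.~3.18]{Pe} are isomorphic without the UCT.
\end{remark}

\section{Construction and classification of higher twists}

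\subsection{Kirchberg bundles}
A Kirchberg algebra is a separable, nuclear, simple, purely infinite $C^*$-algebra. Let $F_\infty(A)=(A_\infty\cap A')/{\rm Ann}(A)$ be the central sequence algebra of $A$. Following \cite{GS}, an action of $H$ on $A$ is \emph{isometrically shift-absorbing} if there is an equivariant linear map $s\colon L^2(H)\to F_\infty(A)$ with $s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$. For a finite group acting on a Kirchberg algebra this just means that the action is outer.

\begin{definition}\label{def:kirchberg}
A \emph{Kirchberg $H$-algebra} is a Kirchberg algebra $A$ with an isometrically shift-absorbing $H$-action such that $A\cong A\otimes\K_H$ equivariantly. A \emph{Kirchberg bundle} is a $D$-cellular $G$-bundle $\cA$ in which each $\cA_x$ is a Kirchberg $G_x$-algebra.
\end{definition}

For $L\le H$ the restriction of $L^2(H)$ is a multiple of $L^2(L)$. So Kirchberg $H$-algebras restrict to Kirchberg $L$-algebras. If $B$ is simple and nuclear, then $A\otimes B$ is again a Kirchberg $H$-algebra, since there is a unital equivariant homomorphism $F_\infty(A)\to F_\infty(A\otimes B)$. Kirchberg bundles are therefore closed under pullbacks and tensor products.

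We collect the results that we quote. Let $\Aut_H(A)$ be the group of equivariant automorphisms with the point-norm topology, and $\Aut_H(A)^0$ the path component of the identity. A map $\phi\colon Z\to\Aut_H(A)$ on a compact space defines a homomorphism $\hat\phi\colon A\to C(Z)\otimes A$.

\begin{theorem}[Gabe--Szab\'o, Kamikawa]\label{thm:input}
Let $A$ and $B$ be Kirchberg $H$-algebras.
\begin{enumerate}[(a)]
\item Every nuclear $H$-algebra is $KK^H$-equivalent to a Kirchberg $H$-algebra.
\item If $A$ and $B$ are $KK^H$-equivalent, then they are equivariantly isomorphic.
\item The map $\pi_0\Aut_H(A)\to KK^H(A,A)^\times$ is bijective. If $Z$ is a finite connected pointed CW-complex with trivial action, then $\phi\mapsto[\hat\phi]-[1\otimes\id_A]$ is a bijection $[Z,\Aut_H(A)^0]\to KK^H(A,\widetilde C(Z)\otimes A)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) follow from Theorems D and F of \cite{GS}, the first of which builds on work of Pimsner, Kumjian, Meyer and Ozawa--Suzuki. Indeed, actions of compact groups are amenable, and cocycle conjugate actions become conjugate after tensoring with $\K_H$. Part (c) is \cite[Thm.~0.3]{Ka}. For trivial $H$ it is due to Dadarlat \cite{Da}.

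Let $\OO$ be the unique Kirchberg $G$-algebra that is $KK^G$-equivalent to $\C$. Its underlying algebra is $\mathcal O_\infty\otimes\K$. We call a $D$-cellular Kirchberg $H$-algebra $A$ \emph{invertible} if $A\otimes A'\cong D\otimes\OO$ for another such algebra $A'$. By Thm.~\ref{thm:cell} and Thm.~\ref{thm:input} this holds if and only if $\sK(A)$ is invertible.

\subsection{The classification theorem}
For bundles $\cA,\cB$ over $X$ let $\Iso_X(\cA,\cB)$ be the simplicial set whose $k$-simplices are the isomorphisms between their pullbacks to $X\times\Delta^k$. Let $\Eq_X(\sK\cA,\sK\cB)$ be the space of equivalences in $\Mod_R(X)$. Since $\sK$ is natural in the base, it induces a map
\[
 \Theta_X\colon\Iso_X(\cA,\cB)\to\colim_{[k]}\Eq_{X\times\Delta^k}(\sK\cA,\sK\cB)\simeq\Eq_X(\sK\cA,\sK\cB).
\]
This map is natural in $X$ and sends a vertex $\phi$ to $\sK(\phi)$.

\begin{theorem}\label{thm:main}
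Let $G$ be a compact Lie group, $D$ a coefficient algebra, $R=KU^D$, and $X$ a $G$-CW-complex.
\begin{enumerate}[(a)]
\item For Kirchberg bundles $\cA$ and $\cB$ over $X$ the map $\Theta_X$ is a weak equivalence.
\item Every $E\in\Mod_R(X)$ with countable fibers is equivalent to $\sK(\cA)$ for a Kirchberg bundle $\cA$, which is unique up to isomorphism.
\item The isomorphism classes of Kirchberg bundles with invertible fibers form a group under the tensor product, and $\sK$ maps it isomorphically onto $[X,\Pic(R)]^G$. The bundles with $\cA_x\cong D\otimes\OO$ as $G_x$-algebras for all $x$ correspond to the subgroup $[X,BGL_1(R)]^G$.
\item If $X$ is finite and $\cA$ is the Kirchberg bundle of a twist $E$, then
\[
 K_n^G(C(X,\cA))\cong\pi_n^G(r_*E),\qquad KK_n^G(C(X,\cA),D)\cong\pi_n^G(r_!E^{-1}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a $G$-map $Y\to X$ denote by $I(Y)$ and $J(Y)$ the source and target of $\Theta_Y$ for the pulled back bundles. By Lem.~\ref{lem:descent}, $J$ takes homotopy colimits to limits.

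We first prove (a) for $X=G/H$. Let $A$ and $B$ be the fibers at $eH$. If $J(X)$ is empty, so is $I(X)$. Otherwise $A\cong B$ by Thm.~\ref{thm:cell}\,(b) and Thm.~\ref{thm:input}\,(b), and we may assume $\cA=\cB$.

Let $Z$ be a finite connected CW-complex with trivial action and let $p\colon X\times Z\to X$ be the projection. By Lem.~\ref{lem:cells}, $I(X\times Z)$ is the singular complex of $\map(Z,\Aut_H(A))$. Both $I(X\times Z)$ and $J(X\times Z)$ are thus the homotopy limits of their values on $X\times\Delta^k$ over the singular simplices $\Delta^k\to Z$. By naturality, $\Theta_{X\times Z}$ is identified with $\Map(Z,\Theta_X)$. On components it is therefore the map
\begin{equation}\label{eq:free}
 (\Theta_X)_*\colon[Z,I(X)]\to[Z,J(X)].
\end{equation}
By Thm.~\ref{thm:cell}\,(b) and Thm.~\ref{thm:K} there are bijections
\[
 KK^H(A,C(Z)\otimes A)\cong[\sK A,\,p_*p^*\sK A]\cong[p^*\sK A,\,p^*\sK A].
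\]
The composite sends $y$ to $\sK(\ev)\circ p^*\sK(y)$. This map is an equivalence if and only if it is one at each $z\in Z$, that is, if and only if the evaluations of $y$ are invertible in $KK^H(A,A)$. So $[Z,J(X)]$ is the set of these classes $y$. A bundle automorphism $\phi\colon Z\to\Aut_H(A)$ factors as $\ev\circ p^*\hat\phi$. Hence \eqref{eq:free} is the map $[\phi]\mapsto[\hat\phi]$.

This map is bijective by Thm.~\ref{thm:input}\,(c), applied to each component of $\Aut_H(A)$ after translating by an automorphism. Both $I(X)$ and $J(X)$ are grouplike $H$-spaces. So in each component free and based homotopy classes of maps from spheres agree. Taking for $Z$ a point and the spheres $S^n$ with $n\ge1$, we conclude that $\Theta_{G/H}$ is a weak equivalence.

Next we prove (a) for finite-dimensional $X$, by induction on the dimension and for all bundles at once. The skeleton $X^n$ is the pushout of $X^{n-1}\leftarrow\partial C\to C$, where
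\[
 C=\coprod_iG/H_i\times D^n,\qquad \partial C=\coprod_iG/H_i\times S^{n-1}.
\]
Both $I$ and $J$ turn disjoint unions into products. By Lem.~\ref{lem:cells} the bundles over $C$ may be taken constant in the direction of the discs. So $\Theta_C$ is a weak equivalence by the case of orbits, and $I(C)\to I(\partial C)$ is a Kan fibration. Continuity of a family of isomorphisms can be checked after pulling back along a quotient map, and therefore
\[
 I(X^n)=I(X^{n-1})\times_{I(\partial C)}I(C).
\]
This is a homotopy pullback, and so is the corresponding square for $J$. The induction hypothesis applies to $X^{n-1}$ and $\partial C$, so $\Theta_{X^n}$ is a weak equivalence. For general $X$ the simplicial set $I(X)$ is the limit of the tower of fibrations $I(X^n)$, and $J(X)\simeq\lim_nJ(X^n)$. This proves (a), and with it the uniqueness in (b).

For existence we construct Kirchberg bundles $\cA_n$ over $X^n$ and equivalences $e_n\colon\sK(\cA_n)\to E|_{X^n}$, starting with the empty skeleton. Suppose that $\cA_{n-1}$ and $e_{n-1}$ are given. We have $\Mod_R(C)\simeq\prod_i\Mod_R^{H_i}$. By Thm.~\ref{thm:cell}\,(c) and Thm.~\ref{thm:input}\,(a) there is a Kirchberg bundle $\cB$ over $C$, constant in the direction of the discs, with an equivalence $e\colon\sK(\cB)\to E|_C$. By (a) there is an isomorphism $\phi\colon\cA_{n-1}|_{\partial C}\to\cB|_{\partial C}$ together with a homotopy
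\begin{equation}\label{eq:glue}
 e\circ\sK(\phi)\simeq e_{n-1}\quad\text{over }\partial C .
\end{equation}

Let $N\subset X^n$ be the complement of the central orbits of the $n$-cells and let $\rho\colon N\to X^{n-1}$ be the radial retraction. Extend $\phi$ constantly along the radii, and use it to glue $\rho^*\cA_{n-1}$ to the restriction of $\cB$ to the open cells. We glue along invariant open sets, so the result $\cA_n$ is a Kirchberg bundle. It restricts to $\cA_{n-1}$, and its pullback to $C$ is isomorphic to $\cB$ by an isomorphism extending $\phi$. Since
\[
 \Mod_R(X^n)\simeq\Mod_R(X^{n-1})\times_{\Mod_R(\partial C)}\Mod_R(C),
\]
the equivalences $e_{n-1}$ and $e$ and the homotopy \eqref{eq:glue} define an equivalence $e_n$ extending $e_{n-1}$.

A chart of $\cA_{n-1}$ over $U$ extends to a chart of $\cA_n$ over $\rho^{-1}(U)$, and this extension preserves condition (ii) at a given point. Iterating, we get charts over open subsets of $X$. Condition (i) can be checked on the spaces $G\times X^n$. So the $\cA_n$ form a Kirchberg bundle $\cA$ over $X$. As $\Mod_R(X)\simeq\lim_n\Mod_R(X^n)$, the $e_n$ give an equivalence $\sK(\cA)\simeq E$. This proves (b).

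The bijection in (b) preserves tensor products by Thm.~\ref{thm:cell}\,(a). The fibers of a twist are compact and hence countable, and invertibility is detected on fibers. This gives the first statement of (c). The second holds because $\sK(\cA_x)\simeq R$ if and only if $\cA_x\cong D\otimes\OO$, by Thm.~\ref{thm:cell}\,(b) and Thm.~\ref{thm:input}\,(b). Finally, (d) follows from Thm.~\ref{thm:K} and Thm.~\ref{thm:homology}, since $C(X,\cA)$ is $D$-cellular.
\end{proof}

\begin{corollary}
Let $G$ act on the group of all automorphisms of $D\otimes\OO$ by conjugation. Then $\Aut(D\otimes\OO)$ is weakly $G$-equivalent to $GL_1(R)$. In particular, $\Aut(\OO)\simeq_GGL_1(KU_G)$.
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:main}\,(a) to the bundle $X\times(D\otimes\OO)$. This gives bijections $[X,\Aut(D\otimes\OO)]^G\cong[X,GL_1(R)]^G$, natural in the $G$-CW-complex $X$. Now use the Yoneda lemma.
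\end{proof}

\begin{remark}\label{rem:AS}
Let $D=\C$ and let $W$ be a finite-dimensional projective representation of $H$. The honest $H$-vector bundle $W\otimes\mathcal O(1)$ on $\mathbb P(W)$ gives a Morita equivalence between $C(\mathbb P(W))\otimes\End(W)$ and $C(\mathbb P(W))$. The Dolbeault operator of $\mathbb P(W)$ has equivariant index $1$. So $\End(W)$ is a retract of $C(\mathbb P(W))$ in $KK^H$, and it is $\C$-cellular. The algebras induced from such $\End(W)$ generate the equivariant bootstrap class of \cite{DEM}. For $D=\C$ cellularity therefore just means membership in that class.

In particular, an equivariant bundle $\cA$ of compact operators as in \cite{AS} gives a Kirchberg bundle $\cA\otimes\OO$ with invertible fibers. Its class need not come from $BGL_1(KU_G)$. For example, let $G=SO(3)$ act on $M_2$ through the spin representation. The image of $K_0^G(M_2)\to K_0(M_2)=\Z$ is $2\Z$, so $M_2$ is not $KK^G$-equivalent to $\C$.
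\end{remark}

\section{Equivariant higher twisted $K$-theory of suspensions}
We now extend the computations of \cite[Sec.~4]{Pe}. By a \emph{$D\otimes\OO$-bundle} we mean a $G$-bundle with $\cA_x\cong D\otimes\OO$ as a $G_x$-algebra for all $x$. For a finite $G$-CW-complex $Y$ put $\Lambda(Y)=K_0^G(C(Y)\otimes D)$, and let $\Lambda=K_0^G(D)$.

\begin{theorem}\label{thm:susp}
Let $X$ be the unreduced suspension of a nonempty finite $G$-CW-complex $Y$. The group of $D\otimes\OO$-bundles over $X$ is the cokernel of $\Lambda^\times\to\Lambda(Y)^\times$. For the bundle $\cA_u$ given by $u\in\Lambda(Y)^\times$ there is a long exact sequence
\[
 \cdots\to K_n^G(C(X,\cA_u))\to K_n^G(D)^2\xrightarrow{\ \theta\ }K_n^G(C(Y)\otimes D)\to\cdots
\]
with $\theta(x,y)=ux-y$.
\end{theorem}

\begin{proof}
The space $X$ is the homotopy pushout of $*\leftarrow Y\to*$. Mapping it to $BGL_1(R)$ gives a homotopy pullback of infinite loop spaces. The space $BGL_1(R)^G$ is connected with fundamental group $\Lambda^\times$, and $\pi_1\Map^G(Y,BGL_1(R))=\Lambda(Y)^\times$. The Mayer--Vietoris sequence and Thm.~\ref{thm:main}\,(c) give the first statement.

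The twist $E$ belonging to $u$ is trivial on the two cones and is glued by $u$. So $r_*E$ is the pullback of the two maps $R\to F(Y_+,R)$ given by $u$ and by $1$. Now apply Thm.~\ref{thm:main}\,(d).
\end{proof}

Let $V$ be a unitary representation of $G$ with Bott class $\beta$, and let the Euler class $e$ be the restriction of $\beta$ to $0\in V$.

\begin{corollary}
The $D\otimes\OO$-bundles over $S^{V\oplus\R}$ correspond bijectively to the elements $b\in\Lambda$ for which $1+be$ is invertible. If $K_1^G(D)=0$, then the section algebra of the bundle given by $b$ has
\[
 K_0^G\cong\{x\in\Lambda\mid bx=0\},\qquad K_1^G\cong\Lambda/(b).
\]
\end{corollary}

\begin{proof}
Take $Y=S^V$. By Bott periodicity $\Lambda(Y)=\Lambda\oplus\Lambda\beta$, with $\beta^2=e\beta$. Modulo $\Lambda^\times$ each unit has a unique representative $1+b\beta$. If this element is invertible, then so is its restriction $1+be$. Conversely, if $1+be$ is invertible, then $1-b(1+be)^{-1}\beta$ is an inverse. The $K$-groups are the kernel and cokernel of $\theta(x,y)=(x-y)+bx\beta$.
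\end{proof}

Finally let $G=SU(2)$ act on itself by conjugation and let $D=\End(W)^{\otimes\infty}$. Let $\chi\in\Z[t^{\pm1}]$ be the character of $W$, and write $\bar u(t)=u(t^{-1})$. Then $\Lambda=\Z[t+t^{-1}][\chi^{-1}]$. Evans and Pennig \cite{EP1} constructed twists in this setting from exponential functors and found their $K$-groups. We can now list all twists with trivial fibers.

\begin{corollary}
Let $s$ be the number of pairs $\{q,\bar q\}$ of non-associated prime factors of $\chi$ in $\Z[t^{\pm1}]$, counted up to units. The group of $D\otimes\OO$-bundles over $SU(2)$ is
\[
 \Z[t^{\pm1},\chi^{-1}]^\times/\Lambda^\times\cong\Z^{1+s}.
\]
If $\cA_u$ is nontrivial, then its section algebra has $K_0^G=0$ and
\[
 K_1^G\cong\Lambda\Big/\Bigl(\frac{u-\bar u}{t-t^{-1}}\Bigr).
\]
\end{corollary}

\begin{proof}
The group $SU(2)$ is the suspension of $Y=G/\mathbb T$, where $\mathbb T$ is a maximal torus. We have $\Lambda(Y)=K_0^{\mathbb T}(D)=\Z[t^{\pm1},\chi^{-1}]$, the odd $K$-groups of $D$ vanish, and $\Lambda$ is the subring fixed by $u\mapsto\bar u$. So $u\mapsto u/\bar u$ identifies the group of bundles with the group generated by $t^2$ and the elements $q/\bar q$ for the primes $q$ dividing $\chi$.

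If $q$ and $\bar q$ are associated, then $q/\bar q=\pm t^k$. The sign is positive, because $\chi(1)\ne0$ forces $q(1)\neq0$. The other primes give $s$ generators, which are independent modulo powers of $t$ by unique factorization. So the group is $\Z^{1+s}$.

The elements $1$ and $t$ form a $\Lambda$-basis of $\Lambda(Y)$, and $u=a+bt$ with $b=(u-\bar u)/(t-t^{-1})$. Thus $\theta(x,y)=(ax-y)+bxt$. If $\cA_u$ is nontrivial, then $b\ne0$. Since $\Lambda$ is a domain, $\theta$ is injective with cokernel $\Lambda/(b)$.
\end{proof}

For $W=\C$ only the classical twists $u=t^k$ occur. For the character $\chi=5+2(t+t^{-1})=(2+t)(2+t^{-1})$ the group is $\Z^2$, generated by $t$ and $2+t$.

\end{document}
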